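\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fO}{\mathfrak O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
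\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Real}{Re}

\title{Enumerating submodules invariant under a serial algebra of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Rossmann expressed the zeta function counting the sublattices invariant under one endomorphism as a product of translates of Dedekind zeta functions and finitely many rational exceptional factors. We show that the algebras all of whose lattices admit such a formula are exactly the serial ones. For these, we find the formula and prove that the exceptional factors are polynomials, which answers a question of Rossmann. In contrast, two commuting endomorphisms can produce a natural boundary. As an application, the theorems of Solomon and Bushnell--Reiner extend from finite to virtually cyclic groups.
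\end{abstract}

\section{Introduction}

\paragraph{Submodule zeta functions.}
Fix a number field $k$ and a finite set $S$ of finite places of $k$, and let $\fo_S$ be the ring of $S$-integers. Let $\cA$ be a finite-dimensional associative unital $k$-algebra with radical $J$, and let $\Lambda$ be an $\fo_S$-order in $\cA$. A \textbf{$\Lambda$-lattice} is a non-zero right $\Lambda$-module $M$ which is finitely generated and torsion-free over $\fo_S$; it need not be faithful. Its zeta function is
\[
\zeta_M(s)=\sum_N\abs{M:N}^{-s}=\prod_{v\notin S}\zeta_{M_v}(s),
\]
where $N$ runs over the $\Lambda$-submodules of finite index and $M_v$ is the completion of $M$ at the finite place $v$. To count the submodules of $\fo_S^n$ invariant under a set of matrices, one takes for $\Lambda$ the algebra that they generate. We write $q_v$ for the size of the residue field at $v$. For a finite extension $F/k$, let $\zeta_{F,S}$ be the Dedekind zeta function of $F$ without its Euler factors above $S$.

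\paragraph{One endomorphism.}
Our starting point is the following formula.

\begin{thm}[{Rossmann \cite[Thm~A]{Ros17}}]\label{thm:rossmann}
Let $A\in\Mat_n(\fo_S)$, $\Lambda=\fo_S[A]$ and $M=\fo_S^n$. For each monic irreducible factor $f$ of the minimal polynomial of $A$, put $k_f=k[X]/(f)$ and $b_{i,f}=\dim_k\Ker(f(A)^i)/\deg(f)$. There are $W_v\in\QQ(X)$, almost all equal to $1$, with
\[
\zeta_M(s)=\prod_{v\notin S}W_v(q_v^{-s})\times\prod_f\prod_{i\ge1}\prod_{j=b_{i-1,f}}^{b_{i,f}-1}\zeta_{k_f,S}(is-j).
\]
\end{thm}

Rossmann deduced the abscissa of convergence and the order of the pole there. He asked \cite[\S5]{Ros17} whether the $W_v$ always lie in $\ZZ[X]$.

\paragraph{Related work.}
For semisimple $\cA$, a formula of the same shape is due to Solomon \cite{Sol77}. In that case Bushnell and Reiner \cite{BR80} proved that the exceptional factors are polynomials, and Lynch \cite{Lyn26} has made their theorem effective. For geometric counterparts on singular curves, see Huang and Jiang \cite{HJ}. Outside the semisimple case, Lynch \cite{Lyn23} obtained product formulae for projective modules over certain two-dimensional semilocal rings. Lee and Voll \cite{LV} studied zeta functions of integral quiver representations. Lee, Maglione and Voll \cite{LMV} computed them for forest quivers with all arrows acting as the identity; for some orientations, their formulae are again products of Dedekind zeta functions.

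\paragraph{Serial algebras and their modules.}
A module is \textbf{uniserial} if its submodules form a chain. The algebra $\cA$ is \textbf{serial} (or a Nakayama algebra) if it is a direct sum of uniserial modules both as a left and as a right module. Every $\cA$-module is then a direct sum of uniserial ones \cite[Thm~17]{Nak41}. Semisimple algebras, the algebras $k[A]$, and full algebras of upper triangular matrices are serial.

For a simple $\cA$-module $U$, let $D_U=\End_{\cA}(U)$, let $k_U$ be its centre, and define $e_U\ge 1$ by $\dim_{k_U}D_U=e_U^2$. Suppose that $\cA$ is serial, and let $V=M\otimes_{\fo_S}k$. Let $m_{i,U}$ be the multiplicity of $U$ in $VJ^{i-1}/VJ^i$, and let $\cI$ be the set of pairs $(i,U)$ with $m_{i,U}>0$, where $U$ is taken up to isomorphism. For $(i,U)\in\cI$ there is a uniserial module $U[i]$ of length $i$ with socle $U$. Its dimension depends only on $(i,U)$, by Lemma~\ref{lem:serial}. Put
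\begin{equation}\label{eq:ab}
a_{i,U}=e_U\,\frac{\dim_kU[i]}{\dim_kD_U},\qquad b_{i,U}=e_U(m_{1,U}+\dots+m_{i,U}),
\end{equation}
the second number being defined for all $i\ge0$.

\paragraph{Main results.}
Our first result contains Theorem~\ref{thm:rossmann} as well as the theorems of Solomon and Bushnell--Reiner quoted above.

\begin{thmabc}\label{Thm:A}
Let $\Lambda$ be any $\fo_S$-order in a serial algebra $\cA$, and let $M$ be any $\Lambda$-lattice.
\begin{enumerate}
\item[(i)] There are polynomials $W_v\in1+X\ZZ[X]$, almost all equal to $1$, such that
\begin{equation}\label{eq:global}
\zeta_M(s)=\prod_{v\notin S}W_v(q_v^{-s})\times\prod_{(i,U)\in\cI}\ \prod_{j=b_{i-1,U}}^{b_{i,U}-1}\zeta_{k_U,S}(a_{i,U}s-j).
\end{equation}
\item[(ii)] The abscissa of convergence of $\zeta_M(s)$ is $\alpha=\max_U m_{1,U}/\dim_{D_U}U$.
\item[(iii)] The order of the pole at $\alpha$ is the number of $(i,U)\in\cI$ with $b_{i,U}=\alpha\,a_{i,U}$.
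\end{enumerate}
\end{thmabc}

The identity \eqref{eq:global} holds place by place. For $\cA=k[A]$ and $U=k_f$ we have $e_U=1$, $a_{i,U}=i$ and $b_{i,U}=b_{i,f}$. Rossmann's question therefore has a positive answer.

Say that $\zeta_M(s)$ is of \textbf{Dedekind type} if its Euler factors at almost all rational primes are those of a finite product $\prod_i\zeta_{F_i}(a_is-b_i)$, with number fields $F_i$ and integers $a_i\ge1$, $b_i\ge0$. The class of algebras in Theorem~\ref{Thm:A} cannot be enlarged.

\begin{thmabc}\label{Thm:B}
For an $\fo_S$-order $\Lambda$ in an arbitrary algebra $\cA$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cA$ is serial.
\item[(ii)] $\zeta_M(s)$ is of Dedekind type for every $\Lambda$-lattice $M$.
\end{enumerate}
\end{thmabc}

For commuting matrices and for unipotent groups, even meromorphic continuation is lost outside the setting of Theorem~\ref{thm:rossmann}.

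\begin{thmabc}\label{Thm:C}
Suppose that $\cA$ is commutative or that $\cA/J=k$. The following are equivalent:
\begin{enumerate}
\item[(i)] The $k$-algebra $\cA$ is generated by one element.
\item[(ii)] $\zeta_M(s)$ continues meromorphically to $\CC$ for every $\Lambda$-lattice $M$.
\end{enumerate}
If they fail, then $\Real(s)=4/3$ is a natural boundary of $\zeta_M(s)$ for some $M$.
\end{thmabc}

One might expect meromorphic continuation to characterise serial algebras in general. This is false, see Example~\ref{ex:A3}. We do not classify the non-commutative algebras all of whose zeta functions continue to $\CC$, nor the individual lattices with zeta functions of Dedekind type.

\paragraph{Overview.}
In \S\ref{s:change} we introduce full filtrations, which exist on all modules over serial algebras. From such a filtration we construct a change of variables that removes the denominators from the condition of being a submodule. In \S\ref{s:local} this gives the local zeta functions at all places. Algebras which are not serial are treated in \S\ref{s:nonserial}. Theorems~\ref{Thm:A}--\ref{Thm:C} are deduced in \S\ref{s:proofs} and applied to groups in \S\ref{s:app}.

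\subsection*{\textit{Notation}}
Modules are finitely generated right modules unless stated otherwise, and maps are written on the left. A subscript $v$ denotes completion. The absolute value of a $p$-adic field is normalised so that a uniformiser $\pi$ has absolute value $q^{-1}$, where $q$ is the size of the residue field. If $\fO$ is the valuation ring, then the sublattices of $\fO^d$ are counted according to their colength by
\[
Z_d(t)=\prod_{j=0}^{d-1}(1-q^jt)^{-1}.
\]

\section{A change of variables for filtered modules}\label{s:change}

\subsection{Full filtrations}

Let $\cA$ be arbitrary. By Wedderburn's principal theorem, $\cA=\cS\oplus J$ for a semisimple subalgebra $\cS$. We identify simple $\cA$-modules with simple $\cS$-modules. Since $\cS\otimes_k\cS^{\mathrm{op}}$ is semisimple, $J=E\oplus J^2$ for an $\cS$-subbimodule $E$. The algebra $\cA$ is generated by $\cS$ and $E$.

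For an $\cS$-module $W$, let $\tau W=\Hom_{\cS}(E,W)$ be the space of right module homomorphisms. It is an $\cS$-module via $(fa)(x)=f(ax)$. The functor $\tau$ is $k$-linear and exact, and we regard $\tau W'$ as a submodule of $\tau W$ if $W'\subset W$. Every $\cA$-module $V$ carries the $\cS$-linear map
\[
\delta\colon V\to\tau V,\qquad \delta(y)(x)=yx.
\]

\begin{defn*}
A \textbf{full filtration} of $V$ is a chain of submodules $V=V_0\supset V_1\supset\dots\supset V_r=0$ with $\delta(V_{i-1})=\tau V_i$ for $1\le i\le r$. Its layers are $G_i=V_{i-1}/V_i$. We put $V_i=G_i=0$ for $i>r$.
\end{defn*}

\begin{lemma}\label{lem:serial}
Let $\cA$ be serial. Then $V_i=VJ^i$ defines a full filtration of every $\cA$-module $V$. A uniserial module of length $i$ with socle $U$ has composition factors $U,\tau U,\dots,\tau^{i-1}U$, from bottom to top.
\end{lemma}
\begin{proof}
Let $U$ be simple. The rule $(f,u)x=(0,f(x))$ for $x\in E$ makes $\tau U\oplus U$ a module over $\cA/J^2=\cS\oplus E$. Its socle is $U$, so it is indecomposable and hence uniserial. Its semisimple quotient $\tau U$ is therefore simple or zero.

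We may assume that $V$ is uniserial, of length $r$. For $i<r$, the map $G_i\to\tau G_{i+1}$ induced by $\delta$ is non-zero, so it is an isomorphism. This proves the second claim. The first follows by descending induction on $i$.
\end{proof}

\subsection{A Lang map}

Let $\cA$ be arbitrary again, and fix a module $V$ with a full filtration. Define the $k$-algebra
\[
\cP=\{h\in\End_{\cS}(V):hV_i\subset V_i\text{ for all }i\}.
\]
Write $h_i$ for the endomorphism of $G_i$ induced by $h\in\cP$. For $a\in\cA$, let $\rho(a)\in\End_k(V)$ be the map $y\mapsto ya$. Determinants are taken over the ground field.

\begin{prop}\label{prop:lang}
There are polynomial maps $\psi\colon\cP\to\cP$ and $R_a\colon\cP\to\End_k(V)$, for $a\in\cA$, with the following properties, which persist under extension of $k$.
\begin{enumerate}
\item[(i)] $\psi$ restricts to an automorphism of the variety $\cP^\times$ which preserves left-invariant volume forms.
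\item[(ii)] $R_a(h)=\psi(h)^{-1}\rho(a)\psi(h)$ for $h\in\cP^\times$.
\item[(iii)] If $a_1,\dots,a_l$ span $\cA$, then $\iota=(\psi,R_{a_1},\dots,R_{a_l})\colon\cP\to\End_k(V)^{l+1}$ has a linear left inverse.
\item[(iv)] $\det\psi(h)=\prod_{i=1}^r\prod_{j=0}^{i-1}\det\tau^j(h_i)$.
\end{enumerate}
\end{prop}

We obtain $\psi$ by inverting a map of the form $g\mapsto\sigma(g)^{-1}g$, as in Lang's theorem \cite{Lan56}. A shift along the filtration takes the place of the Frobenius map.

\begin{proof}
Let $C=\Ker\delta$. By descending induction, choose nested $\cS$-module complements of $C\cap V_i$ in $V_i$. They define an $\cS$-linear projection $\gamma\colon V\to C$ with $\gamma V_i\subset V_i$. As the filtration is full,
\[
\theta=(\gamma,\delta)\colon V\to C\oplus\tau V_1
\]
is an isomorphism which maps $V_i$ onto $(C\cap V_i)\oplus\tau V_{i+1}$. For $g\in\cP$, put
\[
\sigma(g)=\theta^{-1}\bigl(1_C\oplus\tau(g|_{V_1})\bigr)\theta\in\cP .
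\]
The map $\sigma$ is multiplicative, $\sigma(1)=1$, and
\begin{equation}\label{eq:sigma}
\gamma\,\sigma(g)=\gamma,\qquad\delta\,\sigma(g)=\tau(g)\,\delta.
\end{equation}
Moreover, $\sigma(1+\xi)=1+\sigma_0(\xi)$, where $\sigma_0(\xi)=\theta^{-1}(0\oplus\tau(\xi|_{V_1}))\theta$ is linear in $\xi$.

The sets $\cP_j=\{\xi\in\cP:\xi V_j=0\}$ are two-sided ideals, with $\cP_0=0$ and $\cP_r=\cP$. Since $\delta V_{j-1}\subset\tau V_j$, we have $\sigma_0(\cP_j)\subset\cP_{j-1}$ for $j\ge1$. Hence $\sigma^r(g)=1$ for all $g$. Define
\[
\psi(h)=\sigma^{r-1}(h)\cdots\sigma(h)\,h.
\]
For every $h\in\cP$, the element $g=\psi(h)$ satisfies $g=\sigma(g)h$. By \eqref{eq:sigma},
\begin{equation}\label{eq:key}
\gamma g=\gamma h,\qquad\delta g=\tau(g)\,\delta h.
\end{equation}

(i) If $h$ is a unit, then so is $g=\psi(h)$, and $h=\sigma(g)^{-1}g$. Conversely, for any unit $g$, the product $\psi(\sigma(g)^{-1}g)$ telescopes to $g$. Thus $\psi$ is an automorphism of $\cP^\times$ with inverse $g\mapsto h=\sigma(g)^{-1}g$. Identify the tangent spaces of $\cP^\times$ with $\cP$ by left translation. The differential of the inverse at $g$ is then
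\[
\xi\mapsto\xi-h^{-1}\sigma_0(\xi)h.
\]
It induces the identity on each $\cP_j/\cP_{j-1}$, so its determinant is $1$.

(ii) For $a\in\cS$ we have $g^{-1}\rho(a)g=\rho(a)$. For $x\in E$, the second equation in \eqref{eq:key} says that $\rho(x)g=g\rho(x)h$, so $g^{-1}\rho(x)g=\rho(x)h$. Both expressions are polynomial in $h$. Since $\cS$ and $E$ generate $\cA$, the map $R_a$ exists for every $a$. It is unique and linear in $a$, because $\cP^\times$ is Zariski dense in $\cP$.

(iii) As $\theta$ is injective, $h$ is a linear function of $\gamma h$ and the $\rho(x)h$, with $x$ running through a basis of $E$. These equal $\gamma\psi(h)$ and $R_x(h)$, which are linear functions of $\iota(h)$.

(iv) Under $\theta$, the map $\sigma(h)_i$ becomes the direct sum of an identity map and $\tau(h_{i+1})$. By induction, $\sigma^j(h)_i$ is conjugate to the direct sum of an identity map and $\tau^j(h_{i+j})$. Now multiply the determinants over all $i\ge1$ and $j\ge0$.
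\end{proof}

\section{Local zeta functions of modules with a full filtration}\label{s:local}

In this section, $\cA$ is arbitrary and $M$ is a $\Lambda$-lattice such that $V=M\otimes_{\fo_S} k$ has a full filtration. Let $m_{i,U}$ be the multiplicity of $U$ in $G_i$, and define $\cI$ and $b_{i,U}$ from these numbers as in the introduction. By functoriality, $D_U$ acts on $\tau^jU$. Put
\begin{equation}\label{eq:a}
a_{i,U}=e_U\sum_{j=0}^{i-1}\dim_{D_U}\tau^jU.
\end{equation}
For the filtration in Lemma~\ref{lem:serial}, this agrees with \eqref{eq:ab}. We prove the following.

\begin{thm}\label{thm:local}
For every $v\notin S$ there is $W_v\in1+X\ZZ[X]$ such that
\begin{equation}\label{eq:local}
\zeta_{M_v}(s)=W_v(q_v^{-s})\prod_{(i,U)\in\cI}\ \prod_{j=b_{i-1,U}}^{b_{i,U}-1}\ \prod_{w\mid v}\bigl(1-q_w^{\,j-a_{i,U}s}\bigr)^{-1},
\end{equation}
where $w$ runs over places of $k_U$. For almost all $v$, we have $W_v=1$.
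\end{thm}

\paragraph{Strategy.}
As in \cite{GSS88,Ros17}, we write $\zeta_{M_v}(s)$ as an integral over a group of (block) triangular matrices. Proposition~\ref{prop:lang} turns the domain of integration into a compact open subset of a vector space, and the integrand into a product of powers of reduced norms. Such integrals can be treated by the method of \cite{BR80}. Throughout, $s$ is real and large.

\subsection{An integral over a compact open set}

Fix $v\notin S$, and let $\fO$ be the valuation ring of $k_v$. Choose a maximal order $\Gamma$ in $\cS_v$, an integer $c\ge0$ with $\pi^c\Gamma\subset\Lambda_v$, and a full $\Gamma$-lattice $L$ in $V_v$. Let $\cN$ be the finite set of $\fO$-lattices $N_0$ with $N_0\Gamma=L$ and $\pi^cL\subset N_0$. Put $P=\cP_v^\times$. Let $\mu$ be the left Haar measure on $P$ which gives measure $1$ to the stabiliser $P_0$ of $L$.

Define $\iota$ using generators $a_1,\dots,a_l$ of the $\fo_S$-module $\Lambda$. For $N_0\in\cN$, let
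\[
\cX(N_0)=\bigl\{h\in\cP_v:\iota(h)\in\Hom_{\fO}(N_0,M_v)\times\End_{\fO}(N_0)^l\bigr\}.
\]
Let $(M_v:N_0)\in q_v^{\ZZ}$ be the ratio of the volumes of $M_v$ and $N_0$.

\begin{lemma}\label{lem:integral}
Each $\cX(N_0)$ is compact and open in $\cP_v$, and
\begin{equation}\label{eq:integral}
\zeta_{M_v}(s)=\sum_{N_0\in\cN}(M_v:N_0)^{-s}\int_{\cX(N_0)\cap P}\abs{\det\psi(h)}_v^s\dd\mu(h).
\end{equation}
\end{lemma}
\begin{proof}
The set $\cX(N_0)$ is the preimage of a compact open set under $\iota$, so it is open and closed. It is bounded by Proposition~\ref{prop:lang}(iii).

Every $\Gamma$-lattice is projective and is determined up to isomorphism by the $\cS_v$-module that it spans \cite[\S\S18, 21]{Rei75}. Hence the filtration induced on a full $\Gamma$-lattice in $V_v$ splits, and the isomorphism types of its layers do not depend on the lattice. It follows that $P$ acts transitively on the full $\Gamma$-lattices in $V_v$.

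Let $N$ be a $\Lambda_v$-submodule of finite index in $M_v$. Then $\pi^cN\Gamma\subset N$. So, for $g\in P$, we have $g^{-1}N\in\cN$ if and only if $gL=N\Gamma$. These $g$ form one left coset of $P_0$, which has measure $1$. Thus $\zeta_{M_v}(s)$ is the sum, over $N_0\in\cN$, of the integrals of
\[
\abs{M_v:gN_0}^{-s}=(M_v:N_0)^{-s}\abs{\det g}_v^s
\]
over those $g\in P$ for which $gN_0$ is a $\Lambda_v$-submodule of $M_v$. This condition means that $gN_0\subset M_v$ and that each $g^{-1}\rho(a_i)g$ preserves $N_0$. Substitute $g=\psi(h)$ and apply Proposition~\ref{prop:lang}(i)--(ii).
\end{proof}

\subsection{Reduced norms}

Choose an $\cS$-linear splitting $V=G_1\oplus\dots\oplus G_r$ of the filtration. Then
\[
\cP=\cR\oplus\bigoplus_{(i,U)\in\cI}\cB_{i,U},
\]
where $\cR$ is the nilpotent ideal of maps inducing zero on all layers, and $\cB_{i,U}\cong\Mat_{m_{i,U}}(D_U)$ is the endomorphism algebra of the $U$-isotypic part of $G_i$. The algebra $\cB_{i,U}$ is central simple over $k_U$ of degree $e_Um_{i,U}=b_{i,U}-b_{i-1,U}$. Its completion at $v$ is the product of its completions $\cB_{i,U,w}$ at the places $w\mid v$ of $k_U$. Denote the components of $h\in\cP_v$ by $h_{\cR}$ and $h_{i,U,w}$.

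\begin{lemma}\label{lem:integrand}
For suitable Haar measures on the groups $\cR_v$ and $\cB_{i,U,w}^\times$,
\[
\abs{\det\psi(h)}_v^s\dd\mu(h)=\dd h_{\cR}\prod_{i,U,w}\abs{\Nrd h_{i,U,w}}_w^{a_{i,U}s-b_{i-1,U}}\dd^\times h_{i,U,w}.
\]
\end{lemma}
\begin{proof}
Write $\nu_{i,U}=\prod_{w\mid v}\abs{\Nrd h_{i,U,w}}_w$. If $W$ is a left $\cB_{i,U}$-module, then the determinant of $h$ on $W_v$ has absolute value $\nu_{i,U}^{n}$, where $n=\dim_{k_U}(W)/(e_Um_{i,U})$.

For $W=\tau^j(U^{m_{i,U}})$ we get $n=e_U\dim_{D_U}\tau^jU$. Proposition~\ref{prop:lang}(iv) thus gives $\abs{\det\psi(h)}_v=\prod\nu_{i,U}^{a_{i,U}}$.

The measure $\mu$ is an additive Haar measure on $\cP_v$ divided by the absolute value of the determinant of left multiplication by $h$. This determinant is the product of the determinants of $h_i$ acting on $\Hom_{\cS}(G_j,G_i)_v$, for $j\le i$. For $W=\Hom_{\cS}(G_j,U^{m_{i,U}})$ we get $n=e_Um_{j,U}$. So the absolute value in question is $\prod\nu_{i,U}^{b_{i,U}}$.

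Finally, additive Haar measure on $\cB_{i,U,w}$ is $\abs{\Nrd x}_w^{b_{i,U}-b_{i-1,U}}\dd^\times x$.
\end{proof}

The next lemma is classical, see \cite{GJ72,BR80}. We include the short proof.

\begin{lemma}\label{lem:GJ}
Let $\cB$ be a central simple algebra of degree $d$ over a $p$-adic field with residue field of size $q$, and let $\cX\subset\cB$ be compact and open. Then
\[
\int_{\cX\cap\cB^\times}\abs{\Nrd x}^z\dd^\times x\ \in\ Z_d(q^{-z})\,\CC[q^z,q^{-z}].
\]
If $\cB$ is split, $\cX$ is a maximal order and $\cX^\times$ has measure $1$, then the integral equals $Z_d(q^{-z})$.
\end{lemma}
\begin{proof}
In the last case, the integral counts the sublattices of a lattice of rank $d$.

In general, let $\cB=\Mat_m(D)$ for a division algebra $D$ of degree $e=d/m$. Use the Iwasawa decomposition $x=\kappa y$, with $\kappa$ in a maximal compact subgroup and $y$ upper triangular. Up to a constant, Haar measure becomes $\dd\kappa\,\prod_j\abs{\Nrd y_{jj}}^{-ej}\dd y$, where $\dd y$ is additive. Averaging the indicator function of $\cX$ over $\kappa$ gives a locally constant function of compact support on the vector space of upper triangular matrices. Our integral is therefore a linear combination of products
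\[
\prod_{j=1}^m\int_{Y_j\setminus\{0\}}\abs{\Nrd y}^{z-e(j-1)}\dd^\times y,
\]
where each $Y_j$ is a ball in $D$. If $0\notin Y_j$, the $j$th factor is a constant times an integral power of $q^{-z}$. If $0\in Y_j$, it is such a term divided by $1-q^{e(j-1)-z}$. The numbers $e(j-1)$ are distinct elements of $\{0,\dots,d-1\}$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Each $\cX(N_0)$ is a finite disjoint union of products of compact open subsets of $\cR_v$ and of the $\cB_{i,U,w}$. By Lemmas~\ref{lem:integral}--\ref{lem:GJ}, equation \eqref{eq:local} holds for some $W_v\in\CC[X,X^{-1}]$. Both $\zeta_{M_v}(s)$ and the product in \eqref{eq:local} lie in the group $1+X\ZZ[[X]]$, where $X=q_v^{-s}$. Hence $W_v\in1+X\ZZ[X]$.

Let $\cO=\{h\in\cP:hM\subset M\}$, an $\fo_S$-order in $\cP$. For almost all $v$, the following hold:
\begin{itemize}
\item $\Lambda_v\cap\cS_v$ is a maximal order in $\cS_v$.
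\item All $\cB_{i,U,w}$ are split, and $\cO_v$ is the direct sum of a lattice in $\cR_v$ and of maximal orders in the $\cB_{i,U,w}$.
\item The map $\iota$ and a fixed linear left inverse of it, both defined over $k$, have integral coefficients with respect to $\cO_v$ and $\End_{\fO}(M_v)^{l+1}$.
\end{itemize}
For such $v$, take $\Gamma=\Lambda_v\cap\cS_v$, $c=0$ and $L=M_v$. Then $\cN=\{M_v\}$, $\cX(M_v)=\cO_v$ and $P_0=\cO_v^\times$. Lemma~\ref{lem:integrand} and the last part of Lemma~\ref{lem:GJ} give $W_v=1$. \qed

\begin{ex}
Let $V$ have basis $y_1,y_2$, and let $\cA=k[x]/(x^2)$ act by $y_1x=y_2$. Write $(a,b,c)$ for the map $y_1\mapsto ay_1+by_2$, $y_2\mapsto cy_2$. Then $\psi(a,b,c)=(ac,b,c)$ and $R_x(a,b,c)=a\rho(x)$. For $M_v=\fO y_1\oplus\fO y_2$ and $\Lambda_v=\fO[\pi^nx]$, the set $\cX(M_v)$ is defined by $ac,b,c,\pi^na\in\fO$. Summing over the valuations of $a$ and $c$ gives
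\[
W_v=1+(1-X)\sum_{j=1}^n(q_vX)^j,
\]
in agreement with the example in \cite[\S5]{Ros17}.
\end{ex}

\section{Algebras which are not serial}\label{s:nonserial}

\subsection{Radical square zero}

We first record a standard criterion.

\begin{lemma}\label{lem:criterion}
Suppose that every endomorphism of the right $\cS$-module $E$ is left multiplication by an element of $\cS$, and that the same holds with left and right exchanged. Then $\cA$ is serial.
\end{lemma}
\begin{proof}
Let $\varepsilon\in\cS$ be a primitive idempotent. Then $\End_{\cS}(\varepsilon E)$ is a quotient of the division algebra $\varepsilon\cS\varepsilon$. So $\varepsilon J/\varepsilon J^2\cong\varepsilon E$ is simple or zero. A module with simple top is a quotient of some $\varepsilon\cA$, so its radical is zero or again has simple top. Hence each $\varepsilon\cA$ is uniserial. The argument for left modules is the same.
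\end{proof}

We will count submodules as in \cite[Lemma~6.1]{GSS88}. Let $\fO$ be the valuation ring of a $p$-adic field. Consider a finite quiver with a positive integer $n_i$ at each vertex $i$. Suppose that we are given a representation with a free $\fO$-module $T_i\oplus B_i$ at $i$, where all $T_i$ have the same rank $c$, and where each arrow $i\to j$ kills $B_i$ and maps $T_i$ into $B_j$.

Let $B'=(B_i')$ be a family of sublattices $B_i'\subset B_i$ of finite colengths $\ell_i$. Let $T_i(B')$ consist of the elements of $T_i$ which every arrow $i\to j$ maps into $B'_j$, and let $w_i$ be its colength in $T_i$. Put
\[
\Phi(Y,t)=\sum_{B'}\prod_iY^{\ell_i}\,t^{n_i(\ell_i+w_i)}.
\]

\begin{lemma}\label{lem:count}
Give a subrepresentation of colength $l_i$ at $i$ the weight $t^{\sum n_il_i}$. The sum of the weights of all subrepresentations of finite index is $\Phi(q^c,t)\prod_iZ_c(t^{n_i})$.
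\end{lemma}
\begin{proof}
A sublattice of $T_i\oplus B_i$ is given by its intersection $B_i'$ with $B_i$, its projection $T_i'$ to $T_i$, and one of the $q^{c\ell_i}$ homomorphisms $T_i'\to B_i/B_i'$. A family of sublattices is a subrepresentation if and only if $T_i'\subset T_i(B')$ for all $i$.
\end{proof}

\subsection{An obstruction to Dedekind type}

A \textbf{binomial product} is a finite product of polynomials $1-X^bt^a$ with $a\ge1$ and $b\ge0$.

\begin{lemma}\label{lem:positive}
Let $f\in\ZZ[X,t]$, and let $c,u$ be positive integers with $\deg_Xf<c\le u$. Let $\Pi,\Pi'$ be binomial products such that all factors of $\Pi$ have $b<u$. Suppose that
\[
\Pi(p,t)/\Pi'(p,t)\equiv1+p^uf(p,t)\pmod{p^{u+c}}
\]
in $\ZZ[[t]]$ for infinitely many primes $p$. Then $f$ has no negative coefficient.
\end{lemma}
\begin{proof}
If $g\in\ZZ[X]$ and $p^n\mid g(p)$ for infinitely many $p$, then $X^n\mid g$. Applying this to the coefficient of each power of $t$ gives $\Pi/\Pi'\equiv1+X^uf\bmod X^{u+c}$.

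Write $\Pi'=\Pi_1\Pi_2$, where $\Pi_1$ collects the factors with $b<u$. Then $\Pi\equiv\Pi_1\bmod X^u$. This forces $\Pi=\Pi_1$: otherwise, cancel common binomials and compare the coefficients of $t^a$ for the least $a$ which still occurs. Hence $1+X^uf\equiv1/\Pi_2\bmod X^{u+c}$, and $1/\Pi_2$ has non-negative coefficients.
\end{proof}

\begin{prop}\label{prop:converse}
If $\cA$ is not serial, then $\zeta_M(s)$ fails to be of Dedekind type for some $\Lambda$-lattice $M$.
\end{prop}
\begin{proof}
Every $\cA$-module $V$ contains a full $\Lambda$-lattice $M$. Changing the order or the lattice affects only finitely many Euler factors of $\zeta_M(s)$. We may therefore regard $\cA$ as a $\QQ$-algebra, and we may replace it by a quotient.

Let $F/\QQ$ be a finite Galois extension which splits $\cS$. Write $\cS\otimes_{\QQ}F=\prod_i\Mat_{n_i}(F)$, with simple modules $U_i$. As a bimodule,
\[
E\otimes_{\QQ}F\cong\bigoplus_{i,j}\Mat_{n_i\times n_j}(F)^{d_{ij}}.
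\]
Form the quiver with $d_{ij}$ arrows $i\to j$. If no two arrows have the same source or the same target, then the hypothesis of Lemma~\ref{lem:criterion} holds over $F$. It asserts the surjectivity of two linear maps, so it then holds over $\QQ$, and $\cA$ is serial. One of the following cases therefore occurs.
\begin{enumerate}
\item[(1)] Some vertex $j_0$ is the target of at least two arrows.
\item[(2)] All arrows have different targets, but two of them have the same source.
\end{enumerate}
Replace $\cA$ by $\cA/J^2=\cS\oplus E$. In case (1), let $O$ be the Galois orbit of $j_0$, let $\varepsilon\in\cS$ be the corresponding central idempotent, and also factor out $E(1-\varepsilon)$. This deletes the arrows whose target is not in $O$.

For each multiple $m$ of $[F:\QQ]$ there is an $\cS$-module $\Sigma_m$ with $\Sigma_m\otimes_{\QQ} F\cong\bigoplus_iU_i^m$: take a power of $\bigoplus_iU_i$, regarded over $\QQ$. Fix such an $m$ with $m\ge d_{ij}$ for all $i,j$. Let $c\ge m$ be another multiple of $[F:\QQ]$, to be chosen large, and put
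\[
V=(\Sigma_m\otimes_{\cS}\cA)\oplus\Sigma_{c-m}.
\]
For almost all primes $p$ which split completely in $F$, Morita equivalence identifies the submodules of $M\otimes\ZZ_p$ with the subrepresentations of the following representation. We have $T_i=\ZZ_p^c$, and $B_j$ has one summand $\ZZ_p^m$ for each arrow with target $j$. An arrow $i\to j$ kills $B_i$ and maps $T_i$ onto its own summand of $B_j$ by projection to the first $m$ coordinates. Colengths $l_i$ correspond to the index $p^{\sum n_il_i}$. So the Euler factor at $p$ is given by Lemma~\ref{lem:count} with $t=p^{-s}$. Note that $\Phi$ does not depend on $c$.

Suppose that $\zeta_M(s)$ is of Dedekind type. Consider the primes which split completely in $F$ and in all fields occurring in the product. We obtain a binomial product $\Pi'$ such that, for infinitely many $p$,
\begin{equation}\label{eq:assume}
\Phi(p^c,t)=\Pi(p,t)/\Pi'(p,t),\qquad\text{where }\ \Pi=\prod_i\prod_{b=0}^{c-1}(1-X^bt^{n_i}).
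\end{equation}

\textit{Case (1).} A family $B'$ of total colength $1$ is given by a vertex $j\in O$ and a non-zero linear form on $B_j/pB_j$, up to scalars. The form amounts to an $m\times d_{ij}$ matrix over $\mathbf F_p$ for each $i$, and $w_i$ is the rank of that matrix. The number of matrices of given size and positive rank is given by a polynomial in $(X-1)\ZZ[X]$ evaluated at $p$. Thus $\Phi\equiv1+Yf(p,t)\bmod Y^2$, with $f\in\ZZ[X,t]$ independent of $p$ and $c$. All $j\in O$ contribute equally, so the coefficient of the highest power of $t$ in $f$ is
\[
\frac{\abs O}{X-1}\prod_i\prod_{l=0}^{d_{ij_0}-1}(X^m-X^l).
\]
This polynomial is non-zero. It vanishes at $X=1$ because $\sum_id_{ij_0}\ge2$. So $f$ has a negative coefficient. For $c>\deg_Xf$, equation \eqref{eq:assume} contradicts Lemma~\ref{lem:positive} with $u=c$.

\textit{Case (2).} Now $B'$ consists of one sublattice of $\ZZ_p^m$ for each arrow, and $w_i$ is the colength of the intersection of those belonging to arrows with source $i$. If we replaced $w_i$ by the sum of their colengths, then $\Phi$ would become
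\[
\Phi_0=\prod_{i\to j}Z_m(Yt^{n_i+n_j}).
\]
For $B'$ of total colength at most $2$, the replacement matters exactly when two distinct arrows $i\to j$ and $i\to j'$ carry the same sublattice of index $p$. Therefore $\Phi/\Phi_0\equiv1+Y^2f(p,t)\bmod Y^3$, where
\[
f=(1+X+\dots+X^{m-1})\sum t^{n_i+n_j+n_{j'}}(1-t^{n_i})
\]
and the sum runs over the unordered pairs of such arrows. As $f(1,2)<0$, some coefficient of $f$ is negative. The series $\Phi_0(p^c,t)^{-1}$ is the value of a binomial product whose factors have $b<c+m\le2c$. Multiplying \eqref{eq:assume} by it, we contradict Lemma~\ref{lem:positive} with $u=2c$.
\end{proof}

\subsection{Two commuting endomorphisms}\label{ss:two}

Natural boundaries are known for various ideal zeta functions, see \cite{dSW08}. For Theorem~\ref{Thm:C} we need one over the particular algebra $k[x,y]/(x,y)^2$. In this subsection, $\fo$ is the ring of integers of $k$, and
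\[
\Lambda=\fo[x,y]/(x,y)^2,\qquad M=\Lambda\oplus\Lambda/(y).
\]
Thus $x$ and $y$ act as commuting $5\times5$ matrices.

\begin{prop}\label{prop:formula}
Let $H(X,t)=1+X^2t^2-X^3t^3+X^4t^3-X^5t^4-X^7t^6$. Then
\[
\zeta_M(s)=\zeta_k(s)\,\zeta_k(s-1)\,\zeta_k(2s-3)^2\,\zeta_k(3s-4)\,\zeta_k(4s-6)\prod_vH(q_v,q_v^{-s}).
\]
\end{prop}
\begin{proof}
Fix $v$, and put $\fO=\fo_v$, $q=q_v$, $t=q^{-s}$ and $z=q^2t$. Let $u_1,u_2$ be the standard generators of the two summands of $M_v$, and let $e_1=u_2x$, $e_2=u_1x$, $e_3=u_1y$. Apply Lemma~\ref{lem:count} to the quiver with one vertex and two loops, with $T=\langle u_1,u_2\rangle$ and $B=\langle e_1,e_2,e_3\rangle$. It gives $\zeta_{M_v}(s)=Z_2(t)\sum_{B'}z^\ell t^w$, where $\ell$ is the colength of $B'$ and $w$ is that of
\[
\{(\lambda_1,\lambda_2)\in\fO^2:\lambda_1e_2+\lambda_2e_1\in B',\ \lambda_1e_3\in B'\}.
\]
Thus $w=o_1+\max(o_2,o_3)$. Here $o_1$ and $o_3$ are the lengths of the submodules generated by $e_1$ and $e_3$ in $B/B'$, and $o_2$ is the length of the one generated by $e_2$ in $B/(B'+\fO e_1)$.

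Let $L$ and $\pi^d\fO e_3$ be the projections of $B'$ to $\langle e_1,e_2\rangle$ and $\fO e_3$. By Goursat's lemma,
\[
B'=\{\xi+\pi^d\lambda e_3:\xi\in L,\ \lambda\in\fO,\ \chi(\xi)=\lambda\bmod\pi^n\}
\]
for a unique $n\ge0$ and a unique surjection $\chi\colon L\to\fO/\pi^n$. There are $q^a$ lattices $L$ of colength $a+b$ with $L\cap\fO e_1=\pi^a\fO e_1$. Write $n=i+j$, where $i$ is the length of $\fO\chi(\pi^ae_1)$. Given $L,i,j$, there are $\varphi_iq^i\varphi_j$ choices of $\chi$, where $\varphi_0=1$ and $\varphi_i=q^i-q^{i-1}$ for $i>0$. We have
\[
\ell=a+b+d+i+j,\qquad o_1=a+i,\qquad o_2=b+j,\qquad o_3=d+i+j.
\]
Summing over $a$ and $j$, we find
\[
\sum_{B'}z^\ell t^w=\frac{1-zt}{(1-qzt)^2}\sum_{b,d,i\ge0}\varphi_iq^iz^{b+d+i}\,t^{i+\max(b,d+i)}.
\]
Now use
\[
\sum_{b\ge0}z^bt^{\max(b,m)}=\frac{(1-zt)t^m-z(1-t)(zt)^m}{(1-z)(1-zt)}
\]
and, for $u=t$ and $u=zt$,
\[
\sum_{d,i\ge0}\varphi_i(qzt)^iz^du^{d+i}=\frac{1-qztu}{(1-zu)(1-q^2ztu)}.
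\]
Since $z=q^2t$, the result is
\[
\sum_{B'}z^\ell t^w=\frac{(1-q^3t^3)(1-q^6t^4)-q^2t(1-t)(1-q^5t^4)}{(1-q^2t)(1-q^3t^2)^2(1-q^4t^3)(1-q^6t^4)}.
\]
The numerator equals $(1-q^2t)H(q,t)$.
\end{proof}

\begin{prop}\label{prop:boundary}
The function $\zeta_M(s)$ continues meromorphically to $\Real(s)>4/3$, and the line $\Real(s)=4/3$ is a natural boundary.
\end{prop}

We use Estermann's method \cite{Est28} of comparing local zeros with zeros of zeta functions; see \cite{BS07,dSW08} for versions in two variables.

\begin{proof}
It suffices to treat $\mathcal H(s)=\prod_vH(q_v,q_v^{-s})$. All monomials $X^bt^a$ of $H$ satisfy $b\le4a/3$. Let $n\ge2$. Removing the terms of degree $1,\dots,n$ in $t$ one after another, we find integers $c_{a,b}$ with
\[
H_n:=H\prod_{a=1}^n\ \prod_{0\le b\le4a/3}(1-X^bt^a)^{c_{a,b}}\equiv1\pmod{t^{n+1}}.
\]
Then $H_n-1$ is a polynomial in monomials with $a>n$ and $b\le4a/3$, divided by a binomial product whose factors have $b\le4a/3$. So $H_n(q,q^{-s})$ is holomorphic for $\Real(s)>4/3$, where it is $1+O(q^{-(n+1)(\Real(s)-4/3)})$, locally uniformly in $s$. In
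\begin{equation}\label{eq:estermann}
\mathcal H(s)=\prod_{a,b}\zeta_k(as-b)^{c_{a,b}}\times\prod_vH_n(q_v,q_v^{-s}),
\end{equation}
the second product is therefore holomorphic for $\Real(s)>4/3+1/n$. This gives the continuation.

Fix a disc centred on the line $\Real(s)=4/3$, and let $\Delta$ be its open right half. The factor $\zeta_k(as-b)$ can have a zero or pole in $\Delta$ only if $4a/3-b<1$, which leaves at most one $b$ for each $a$. The function $\zeta_k$ has $O(T\log T)$ zeros of height at most $T$ in the critical strip. Hence the first product in \eqref{eq:estermann} has poles at only $O(n^2\log n)$ points of $\Delta$.

Next, put $\epsilon=q^{-1/3}$ and $u=q^{4/3-s}$. Then
\[
H(q,q^{-s})=1+u^3-\epsilon u^4+\epsilon^2u^2-\epsilon^3(u^3+u^6).
\]
By the implicit function theorem, this has a real-analytic root $u(\epsilon)=-1+\epsilon/3+O(\epsilon^2)$. So for large $q$, the function $H(q,q^{-s})$ vanishes at
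\[
s=\frac43+\eta(q)+\frac{(2l+1)\pi\mathrm i}{\log q}\quad(l\in\ZZ),\qquad\eta(q)=\frac{-\log\abs{u(q^{-1/3})}}{\log q}\sim\frac{q^{-1/3}}{3\log q}.
\]
For all large $q$, one of these points lies in $\Delta$. The function $\eta$ is eventually strictly decreasing, so distinct large $q$ give distinct points.

By the prime ideal theorem, there are $\gg n^{5/2}/\log n$ distinct values $q_v\le n^{5/2}$. Moreover, $\eta(n^{5/2})>1/n$ for large $n$. The second product in \eqref{eq:estermann} thus vanishes at $\gg n^{5/2}/\log n$ points of $\Delta$ with $\Real(s)>4/3+1/n$. Only $O(n^2\log n)$ of these zeros can be cancelled. Hence $\mathcal H$ has infinitely many zeros in $\Delta$. As the disc was arbitrary, every point of the line is an accumulation point of zeros of $\mathcal H$.
\end{proof}

\section{Proofs of Theorems~\ref{Thm:A}--\ref{Thm:C}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
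Part (i) follows from Lemma~\ref{lem:serial} and Theorem~\ref{thm:local}.

Let $\alpha'=\max_{\cI}b_{i,U}/a_{i,U}$. The series $\zeta_{k_U,S}(as-j)$ converges and is positive for real $s>(j+1)/a$, and it has a simple pole at $(j+1)/a$. All geometric series in \eqref{eq:local} converge at $\alpha'$. Since $W_v$ is a polynomial, $\zeta_{M_v}(s)$ converges there too. Its value is at least $1$, so $W_v(q_v^{-\alpha'})>0$. It follows that $\alpha'$ is the abscissa of convergence of $\zeta_M(s)$, and that the order of the pole is the number of pairs with $b_{i,U}=\alpha'a_{i,U}$.

It remains to show that $\alpha'=\alpha$. The pairs with $i=1$ give $\alpha'\ge\alpha$. Let $(i,U)\in\cI$ and $0\le j<i$. By Lemma~\ref{lem:serial}, $U'=\tau^jU$ is simple, and every uniserial summand of $V$ with $U$ in layer $j+1$ has top $U'$. As $D_U$ embeds in $D_{U'}$, we obtain
\[
m_{j+1,U}\le m_{1,U'}\le\alpha\dim_{D_{U'}}U'\le\alpha\dim_{D_U}\tau^jU.
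\]
Summing over $j$ and using \eqref{eq:a} gives $b_{i,U}\le\alpha\,a_{i,U}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Combine Theorem~\ref{Thm:A}(i) and Proposition~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
By Theorem~\ref{Thm:A}, (i) implies (ii). Under either hypothesis, $\cA$ is a product of local algebras $F_i\oplus J_i$, where $F_i$ is a central subfield and $J_i$ is the radical. Suppose that $\dim_{F_i}J_i/J_i^2\le1$ for all $i$. Then the factors are of the form $F_i[x]/(x^{n_i})\cong k[X]/(f_i^{n_i})$, where $f_i$ is the minimal polynomial of any primitive element of $F_i/k$. We can choose the $f_i$ distinct, so (i) holds.

If (i) fails, then $\cA$ therefore maps onto $F[x,y]/(x,y)^2$ for a finite extension $F/k$. Take the module of \S\ref{ss:two} over $F$, and let $M$ be a full $\Lambda$-lattice in its $F$-span. The zeta functions of these two lattices have the same Euler factors at almost all primes $p$. The remaining factors are non-zero rational functions in $p^{-s}$, by Denef's theorem on $p$-adic integrals applied as in \cite[\S3]{GSS88}. Now use Proposition~\ref{prop:boundary}.
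\end{proof}

\begin{ex}\label{ex:A3}
The path algebra of $1\to0\leftarrow2$ is not serial. We show that the zeta functions of all its lattices nevertheless continue meromorphically to $\CC$.

Let $d_1,d_2$ be the ranks at the outer vertices. At almost all places, the lattice at $0$ has the form $L=C\oplus A_1\oplus A_2\oplus D$, with summands of ranks $c,a_1,a_2,d$, where the two arrows have images $L_i=C\oplus A_i$. Put $t=q^{-s}$. Summing first over the outer vertices, we see that the local zeta function is $Z_{d_1}(t)Z_{d_2}(t)\sum_{N\subset L}t^{\omega(N)}$. Here $\omega(N)$ is the sum of the colengths of $N$, $N\cap L_1$, $N\cap L_2$ in $L$, $L_1$, $L_2$.

Through the filtration $C\subset L_1+L_2\subset L$, the lattice $N$ induces sublattices of $C$, $A_1\oplus A_2$ and $D$. Each triple of sublattices, of colengths $x,y,z$ say, arises from $q^{(a_1+a_2)x+d(x+y)}$ lattices $N$. Let the projections of the middle one to $A_1,A_2$ have colengths $y_1,y_2$, and write $y=y_1+y_2+n$. Then $\omega(N)=3x+2y_1+2y_2+3n+z$. The sublattices of $A_1\oplus A_2$ with given projections are counted according to $n$ by $Z_{a_1+a_2}/(Z_{a_1}Z_{a_2})$. Thus
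\[
\sum_Nt^{\omega(N)}=Z_d(t)\,Z_c(q^{a_1+a_2+d}t^3)\,Z_{a_1+a_2}(q^dt^3)\prod_{i=1}^2\frac{Z_{a_i}(q^dt^2)}{Z_{a_i}(q^dt^3)}.
\]
Up to finitely many rational Euler factors, the global zeta function is a quotient of products of translates of $\zeta_k$.
\end{ex}

\section{Applications}\label{s:app}

For a group $G\le\GL_n(\fo_S)$, the $G$-invariant submodules of $M=\fo_S^n$ are its submodules over the order spanned by $G$. The results of Solomon and Bushnell--Reiner cover finite $G$, and Theorem~\ref{thm:rossmann} covers cyclic $G$.

\begin{prop}\label{prop:groups}
Suppose that the unipotent radical of the Zariski closure of $G\le\GL_n(\fo_S)$ has dimension at most $1$. Then the $k$-span $\cA$ of $G$ is serial, so that Theorem~\ref{Thm:A} applies. In particular, it applies to all virtually cyclic groups.
\end{prop}
\begin{proof}
Let $x\in\Mat_n(k)$ span the Lie algebra of the unipotent radical. As $\cA$ is Zariski closed, it contains $\exp(x)$ and hence $x$. The group $G$ normalises $kx$, so $x\cA=\cA x$ is a nilpotent ideal. The quotient $\cA/x\cA$ is a rational representation of a (possibly disconnected) reductive group in characteristic zero, so it is semisimple. Thus $J=x\cA=\cA x$.

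The image $\bar x$ of $x$ generates $J/J^2\cong E$ as an $\cS$-module on either side. A right module endomorphism sends $\bar x$ to $a\bar x$ for some $a\in\cS$, so it is left multiplication by $a$. By symmetry, Lemma~\ref{lem:criterion} applies.

For the last claim, the unipotent radical does not change on passing to a subgroup of finite index. For a cyclic group, it is the closure of the group generated by the unipotent part of a generator, which has dimension at most $1$.
\end{proof}

\begin{ex}
The infinite dihedral group of substitutions $z\mapsto\pm z+a$, with $a\in\ZZ$, acts on the lattice $M$ of polynomials of degree less than $n$ in $\ZZ[z]$. Here $x=\mathrm d/\mathrm dz$, and the layers of $M\otimes\QQ$ alternate between two one-dimensional modules. Up to finitely many factors which are polynomials in some $p^{-s}$, we find that $\zeta_M(s)$ equals
\[
\prod_{i=1}^n\zeta\bigl(is-\lfloor(i-1)/2\rfloor\bigr).
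\]
\end{ex}

\begin{cor}
Let $G$ be a finitely generated nilpotent group. The zeta functions of all $\ZZ G$-lattices continue meromorphically to $\CC$ if and only if $G$ is virtually cyclic.
\end{cor}
\begin{proof}
If $G$ is virtually cyclic, use Proposition~\ref{prop:groups}. Otherwise $G$ maps onto $\ZZ^2$. Let the generators of $\ZZ^2$ act as $1+x$ and $1+y$ on the lattice of \S\ref{ss:two}, with $k=\QQ$, and use Proposition~\ref{prop:boundary}.
\end{proof}

\end{document}
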